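# Coexisting Equilibria for Catalytic Branching Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catalytic branching networks with constant rates are studied on $\mathbb Z^d$, $d\ge3$. For interacting diffusions with one type, and for mutually catalytic branching, a homogeneous equilibrium is determined by its intensities. It is proven that this fails for networks. In every dimension $d\geq 3$ there is a network, with one symmetric finite range migration kernel for all types, that has two distinct ergodic equilibria with the same intensities. The same holds for every even hypercycle of length at least four, with a large common branching rate and suitable weakly biased kernels. The two equilibria have identical moments up to the period of the network.

## 1 INTRODUCTION

### 1.1 Catalytic branching networks on the lattice

Let $V$ be a finite set of types, and let $C_j\subset V\setminus\{j\}$ be the set of catalysts of type $j$. We study the equilibria of the system

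$$
dX^j_t(x)=\sum_y a_j(y)\big(X^j_t(x+y)-X^j_t(x)\big)dt+\sqrt{2\gamma_j\Big(\sum_{i\in C_j}X^i_t(x)\Big)X^j_t(x)}\;dB^j_t(x). \tag{1}
$$

Here $j\in V$, $x\in\mathbb Z^d$, the $a_j$ are random walk rates, the $\gamma_j$ are positive constants, and the Brownian motions are independent. If the network is a directed cycle, (1) is a stochastic version of the hypercycle of Eigen and Schuster [7]. It is also the lattice version of the cyclically catalytic model of Fleischmann and Xiong [9].

Weak uniqueness for the corresponding equations at a single site was established by Dawson and Perkins [6] and, for arbitrary networks, by Kliem [12]. Their motivation was the renormalization analysis of [4], part of a programme that seeks universal descriptions of such systems at large scales. For transient migration, the basic form of universality is that the equilibria are parametrized by the spatial densities, whatever the local noise may be (see [11], Section 1.1).

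We show that catalytic networks do not obey this rule. A type with a strong catalyst that is present everywhere collapses into rare, high peaks. A type whose catalyst is confined to rare peaks is almost constant. Along a cycle of even length these two behaviours can alternate in two ways. The difficulty is to prove that both patterns persist forever, although arbitrarily large droplets of the opposite pattern may appear.

### 1.2 Comparison with earlier work

For one type, the equilibria were classified by Cox and Greven [2] and Shiga [17], using a coupling that is special to scalar diffusions. For two mutually catalytic types, convergence to an equilibrium determined by the intensities was proven in [5] and [3], using the self-duality of Mytnik [15]. Neither tool is available for general networks. The work on longer cycles known to us concerns existence, segregation of types on the line [9], and well-posedness ([6], [12] and, recently, [20]). We do not know of an earlier example of non-uniqueness of equilibria for (1).

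Several ideas come from elsewhere.

- The smoothness of a reactant in a singular catalytic medium is known for catalytic super-Brownian motion [8].
- The stabilization of a phase by erosion of droplets is due to Toom [19]. We erode the two kinds of droplets in perpendicular directions, as in an example of Toom and in the squeezing codes of Lake and Ro [14].
- The hierarchy of isolated errors follows Gács and Reif [10] and Bramson and Gray [1].
- Upper expectations defined by superhedging are familiar from mathematical finance [13] and game-theoretic probability [16].

The known stability theorems do not apply directly to (1). The system is not monotone, and its conserved masses produce long range dependence and heavy tails. We therefore prove the stability theorem that we need.

### 1.3 The model

Throughout, $d\ge3$ and the following holds.

**Hypothesis 1.1.** For some even $K\ge4$, the set $V$ is partitioned into nonempty *layers* $V_k$, $k\in\mathbb Z/K\mathbb Z$, such that $\emptyset\ne C_j\subset V_{k+1}$ for $j\in V_k$.

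The hypercycle of length $K$ has one type in each layer.

A *solution* is a nonnegative continuous weak solution of (1) for which $\sum_{j,x}e^{-|x|}X^j_t(x)$ is finite and continuous in $t$. Solutions exist by the usual approximation on finite boxes ([18], [5]). Uniqueness in law will not be needed.

**Definition 1.2.** An *equilibrium with intensity* $\theta\in(0,\infty)^V$ is the law of $X_0$ for a solution $(X_t)_{t\in\mathbb R}$ whose law is invariant under shifts of space and time, and for which the spatial average of $X^j_0$ is a.s. $\theta_j$ for each $j$. It is *ergodic* if this solution is ergodic under the group of space-time shifts.

### 1.4 Statement of the main results

Fix a compact interval $\Theta\subset(0,\infty)$ and $0<\varepsilon<\frac12(1\wedge\min\Theta)$. Given a parity, even or odd, call the types in the layers of that parity *liquid* and the others *sparse*. Consider the property that, for all $x$,

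$$
E|X^i(x)-\theta_i|\le\varepsilon\ \text{ for liquid } i,\qquad E[X^j(x)\wedge1]\le\varepsilon\ \text{ for sparse } j. \tag{2}
$$

**Definition 1.3.** The system (1) is *bistable* if the following hold for every $\theta\in\Theta^V$.

(a) For each parity there is an equilibrium with intensity $\theta$ that satisfies (2).

(b) For each parity there is a shift ergodic initial law with mean $\theta$ from which every solution satisfies (2) at all times.

(c) The two equilibria in (a) have the same finite mixed moments of all orders up to $K$. There are also two distinct ergodic equilibria with intensity $\theta$ and with these moments.

**Theorem 1.4.** *For every $d\ge3$ there are a strongly connected network satisfying Hypothesis 1.1, constants $\gamma_j>0$, and a symmetric irreducible finite range kernel $a$, such that (1) with $a_j=a$ for all $j$ is bistable. If $d$ exceeds an absolute constant, $a$ can be taken to be a nearest neighbour kernel.*

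If a weak bias is allowed, the network can be prescribed and the rates can be equal.

**Theorem 1.5.** *Let $d\ge3$, take any network satisfying Hypothesis 1.1, and let $\gamma_j=\gamma$ for all $j$. For every sufficiently large $\gamma$ there are irreducible finite range kernels $a_j$, with a common symmetrization $a$ and $|a_j-a|\le\varepsilon a$, such that (1) is bistable.*

**Remark 1.6.** By (b), the two equilibria do not arise from a possible failure of uniqueness in law. For the hypercycle with $K=4$, the kernels can be taken to be quarter turns of one another. With equal intensities the model is then invariant under a quarter turn combined with a shift of types, and this symmetry is spontaneously broken.

The network in Theorem 1.4 is very large and its kernel is anisotropic. We do not decide whether the hypercycle with simple random walk migration is bistable, nor whether equilibria are unique at small rates.

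### 1.5 Outline of the proof

The parameters will depend on a large integer $N$. Put $\ell=\lceil\log^2N\rceil$, and let $\tau$ be a power of $N$ specified below.

*Step 1: Reduction to a prepared system.* Replace $X^j$ by $X^j/\theta_j$. Then $\theta\equiv1$, and the martingale parts $M^j(x)$ are orthogonal, with

$$
d\langle M^j(x)\rangle_t=2\sum_{i\in C_j}\gamma_{ji}X^i_t(x)X^j_t(x)\,dt,\qquad \gamma_{ji}=\gamma_j\theta_i/\theta_j .
$$

Fix a parity and $s_0\in[0,1]$. The *prepared system* equals $1$ up to time $s_0$. During $[s_0,s_0+3\tau]$ only the sparse types branch. Thus the liquid types remain equal to $1$, and the sparse types are independent super-random walks. Afterwards the system continues as an arbitrary solution. We shall prove that, as $N\to\infty$,

$$
P\big(X^i_t(x)<1-4/\ell\big)\to0\ \ (i\text{ liquid}),\qquad P\big(X^j_t(x)>1/N\big)\to0\ \ (j\text{ sparse}), \tag{3}
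$$

uniformly in the integer $t\ge3\tau$, the site, the type, $\theta$, $s_0$ and the solution.

*Step 2: Local rules.* A sparse type is likely to be absent where one of its catalysts is present. A liquid type is likely to be present where its catalysts have been absent for some time. We arrange that a defect in this pattern must have two earlier defects, one on each side of it, unless a very unlikely fault occurs.

*Step 3: The stability estimate.* If faults are sparse on all scales, a defect can be traced back indefinitely along a path that avoids them. There are no defects at negative times, so defects are unlikely at all times. Independence is replaced by the product inequality of the next subsection.

### 1.6 Scales and upper expectations

**Hypothesis 1.7.** We have $H=N^D$ and $\tau=N^{D'}$, with integers $D\ge0$ and $D'\ge12$ such that $D+D'\ge A_0$. The constant $A_0$ depends only on $d$ and is fixed in Subsection 2.2. Each $a_j$ has total mass at most $2$, is supported by

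$$
\mathcal S=\{\pm e_1,\dots,\pm e_d\}\cup\{\pm N^me_d:1\le m\le D\},
$$

and is at least $N^{-10}$ on $\mathcal S$. Finally, $|V|\le N$, $|C_j|\le\ell$ and $1\le\gamma_j\le N^{101}$.

Let $|x|_{\mathcal S}$ be the word length of $x$ with respect to $\mathcal S$, and put

$$
\|x\|=\max(|x_1|,\dots,|x_{d-1}|,|x_d|/H),\qquad \|(t,x)\|=|t|\vee\|x\| .
$$

Distances and balls refer to $\|\cdot\|$ unless stated otherwise. Note that $\|x\|\le|x|_{\mathcal S}$.

We work up to a fixed integer time $t_*$, and space-time balls $B(z,r)$ are intersected with $\{t\le t_*\}$. The filtration is the usual augmentation of the natural one. It is trivial at negative times. A *cell* $z=(t,x)$, with $t<t_*$ an integer, stands for $[t,t+1)\times\{x\}$. A *region* is a finite set of pairs (type, cell). A ball used as a region includes all types.

**Convention 1.8.** We fix an integer $\omega\ge400$. Constants $c,C>0$ may depend on $d,D,D',\Theta,\omega$, and in Subsection 3.3 on the network and the biases. They do not depend on $N$, on $t_*$, or on the cell or scale considered. We assume that $N$ is sufficiently large. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$.

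For a region $Q$, let $\mathcal P(Q)$ be the set of probabilities $\mathbb Q\sim P$ under which all the processes $\int 1_Q(j,s,x)\,dM^j_s(x)$ are local martingales. For a random variable $Z\ge0$ and an event $\mathsf A$, put

$$
\bar E_Q[Z]=\sup_{\mathbb Q\in\mathcal P(Q)}E_{\mathbb Q}[Z],\qquad \bar P_Q(\mathsf A)=\bar E_Q[1_{\mathsf A}].
$$

A bound on $\bar E_Q$ is thus a bound that uses only the noise in $Q$. The variable $Z$ itself may depend on the whole process. The functional $\bar E_Q$ is sublinear, dominates $E$, and decreases as $Q$ grows.

**Lemma 1.9.** *If $Q_1,\dots,Q_m$ are disjoint regions with union $Q$, and $Z_1,\dots,Z_m\geq0$ are bounded, then $\bar E_Q[\prod_r Z_r]\le\prod_r\bar E_{Q_r}[Z_r]$.*

*Proof.* We use the superhedging theorem [13]. Let $S$ be a finite-dimensional continuous local martingale on a bounded time interval, with trivial initial $\sigma$-field. Let $Z\ge0$, and suppose that the supremum $c$ of $E_{\mathbb Q}Z$ over the equivalent local martingale measures for $S$ is finite. Then there is a predictable $S$-integrable $\phi$ such that $c+\int\phi\,dS$ is nonnegative and has terminal value at least $Z$.

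Apply this to each $Z_r$, with $S$ the martingales of $Q_r$. Under any $\mathbb Q\in\mathcal P(Q)$ the resulting processes are orthogonal, continuous, nonnegative local martingales. Their product is therefore a supermartingale. ∎

### 1.7 Outline of the paper

Section 2 contains estimates that hold under Hypotheses 1.1 and 1.7. Subsection 3.1 proves the stability theorem. Subsections 3.2 and 3.3 prove (3) in the settings of the two main theorems, and Subsection 3.4 deduces bistability from (3).

## 2 PROPERTIES OF THE PREPARED SYSTEM

### 2.1 Linear functionals and moments

Let $\xi^j$ be the walk with rates $a_j$, $p^j_t$ its law at time $t$, and $v_j=\sum_y y\,a_j(y)$ its drift. We write $p_t^jf(x)=\sum_yp_t^j(y)f(x+y)$ and $h(t)=\sup_{j,y}p^j_t(y)$.

Jumps have norm at most $1$ and total rate at most $2$. Hence the walk makes more than $10t$ jumps by time $t$ with probability at most $e^{-t}$, and

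$$
P(\|\xi_t-E\xi_t\|\ge r)\le Ce^{-c\,((r^2/t)\wedge r)} . \tag{4}
$$

This remains true if the type of the walk changes at deterministic times.

Let $W_0,\dots,W_D$ be independent continuous time simple walks on $\mathbb Z$, evaluated at time $s$. The value of $\sum_m N^mW_m$ fixes $W_0$ modulo $N$. Given $W_0$, it fixes $W_1$ modulo $N$, and so on, and finally it fixes $W_D$. Each value therefore has probability at most

$$
C(1+s)^{-1/2}\big(N^{-1}+(1+s)^{-1/2}\big)^D. \tag{5}
$$

Each $\xi^j$ contains, as an independent summand, the walk with rate $N^{-10}$ for each element of $\mathcal S$. Consequently

$$
h(t)\le CN^{15}(1+t)^{-3/2}\quad(t\ge0),\qquad h(t)\le CN^{5d}H^{-1}t^{-d/2}\quad(t\ge\tau/4). \tag{6}
$$

Fix $j,t,x$ and put $\phi_u(y)=p^j_{t-u}(y-x)$. Let $\chi_u(y)\in\{0,1\}$ be adapted and right continuous, with finite support and finitely many jumps. The functional $m_u=\sum_y\phi_u(y)\chi_u(y)X^j_u(y)$ satisfies

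$$
\begin{aligned}
dm_u={}&\sum_y\phi_u(y)\chi_u(y)\,dM^j_u(y)+\sum_y\phi_u(y)X^j_u(y)\,d\chi_u(y)\\
&+\sum_{y,y'}\phi_u(y)a_j(y'-y)\big(\chi_u(y)-\chi_u(y')\big)X^j_u(y')\,du .
\end{aligned}\tag{7}
$$

Next consider $g$ particles with types $\mathbf j$ and positions $\mathbf x$. Let $\mathbf P_u$ be the semigroup of their independent motions, and put

$$
\mathbf W\Psi(\mathbf j,\mathbf x)=\sum_{\alpha<\beta}1\{j_\alpha=j_\beta,\ x_\alpha=x_\beta\}\sum_{i\in C_{j_\beta}}2\gamma_{j_\beta i}\,\Psi(\mathbf j^{\beta\to i},\mathbf x),
$$

where $\mathbf j^{\beta\to i}$ has $j_\beta$ replaced by $i$.

**Lemma 2.1.** *(a) Let $B\subset\mathbb Z^d$ be finite. Suppose that under $\mathbb Q\sim P$ the $M^j(y)$, $j\in V$, $y\in B$, are local martingales during $[s,s+u]$. Let $\zeta$ be a stopping time such that $X\le\mathcal M$ on $B\cup(B+\mathcal S)$ during $[s,\zeta)$. Put*

$$
\Psi_r(\mathbf j,\mathbf x)=E_{\mathbb Q}\Big[\prod_{\alpha\le g}(1_BX^{j_\alpha}_{s+r})(x_\alpha);\ s+r<\zeta\ \Big|\ \mathcal F_s\Big].
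$$

*Let $\partial$ be the set of configurations in which some particle is at a site of $B$ with an $\mathcal S$-neighbour outside $B$. Then*

$$
\Psi_u\le\mathbf P_u\Psi_0+\int_0^u\mathbf P_{u-r}\big(\mathbf W\Psi_r+2g\mathcal M^g1_\partial\big)\,dr. \tag{8}
$$

*(b) If $g\le K$, the iteration of (8) terminates after at most $K^2$ factors $\mathbf W$. If $g=3$, there are at most three.*

*Proof.* (a) Apply Itô's formula to a product of $g$ functionals (7) with $\chi=1_B$. Before $\zeta$ each of them is at most $\mathcal M$, and its drift is at most $2\mathcal M$ times the mass of $\phi$ on the inner boundary of $B$. The brackets are bounded by the term $\mathbf W$. Localization and Fatou's lemma give (8).

(b) Each factor moves a particle from a multiply occupied layer to the next layer, so occupied layers stay occupied. Just before the last move some layer is empty. It has then always been empty, so no particle has made a full turn. For $g=3$ the longest sequence of layers is $(k,k,k)$, $(k,k,k+1)$, $(k,k+1,k+1)$, $(k,k+1,k+2)$. ∎

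The process $\Phi=\sum_{j,y}e^{-|y-x|}X^j(y)$ has drift at most $C_N\Phi$ and quadratic variation rate at most $C_N\Phi^2$. The Burkholder and Gronwall inequalities give

$$
\sup_{j,x}E\sup_{t\le t_*}X^j_t(x)^p<\infty\qquad\text{for all }p. \tag{9}
$$

Hence under $P$, with $B=\mathbb Z^d$ and $\zeta=\infty$, (8) holds with equality and without the boundary term. In this equation the rates in $\mathbf W$ are switched off when they are switched off in the system.

### 2.2 Regularity of averages

Define scales by

$$
\lambda=\omega N^{12},\quad \alpha_n=4^{-n}/\lambda,\quad b_n=1000\alpha_n^{-3},\quad T_0=\tau,\quad T_{n+1}=b_nT_n,\quad L_n=\omega T_n .
$$

We write $\Xi_n$ for a factor $C(Nb_n)^A$ whose exponent $A$ depends only on $d$. Only finitely many such exponents occur. Since $b_n=CN^{36}64^n$ and $HT_n\ge N^{A_0+36n}$, we can fix $A_0=A_0(d)\geq 12$ so that always

$$
\Xi_n\le(HT_n)^{1/1000}. \tag{10}
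$$

A point $(t,x)$, with $t$ real, is *$n$-regular* if for all $j$

$$
\Big|\sum_{\|y\|\le10T_n}p^j_{T_n}(y)X^j_t(x+y)-1\Big|\le\frac{2^{-n}}N .
$$

Points with $t\le0$ are $n$-regular. Let $\mathsf G_n(z)$ be the event that all points of $B(z,10L_n)$ are $n$-regular. Let $\mathsf R_n(z)\subset\mathsf G_n(z)$ be the event that all points of $B(z,4L_{n+1})$ are $n$-regular. Put

$$
\varrho_n=T_n^{1/2+1/(200d)},\qquad\mathcal M_n=HT_n^{d/2+1/100}.
$$

**Lemma 2.2.** *Suppose that $(t,x)$ is $n$-regular whenever $\|x-x_0\|\le10L_n$. Let $W$ be the intersection of $\{\|y-x_0\|\le9L_n\}$ with a ball of radius $\varrho_n$. Then $\sum_{y\in W}X^j_t(y)<\mathcal M_n$ for all $j$.*

*Proof.* Sum the averages in the definition of regularity over the $x$ for which $x+T_nv_j$ is within $\varrho_n$ of $W$. There are at most $CH\varrho_n^d$ of them, and each is at most $2$. By (4), each $y\in W$ receives total weight at least $1/2$. ∎

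**Proposition 2.3.** *(a) $\bar P_{B(z,10L_{n+1})}\big(\mathsf G_{n+1}(z)\setminus\mathsf R_n(z)\big)\le(HT_n)^{-1/6}$.*

*(b) $P(\mathsf R_n(z))\to1$ as $n\to\infty$.*

*Proof.* Write $T=T_n$, $T'=T_{n+1}$, $L=L_{n+1}$, $\mathcal M=\mathcal M_{n+1}$ and $\Xi=\Xi_n$. In this proof, negligible means $O(T^{-p})$ for every $p$. Note that $N,H,T'\le T^C$. Let $z=(t_0,x_0)$, and let $B_r$ be the spatial ball of radius $rL$ about $x_0$. We consider only times within $6L$ of $t_0$.

Fix $\mathbb Q\in\mathcal P(B(z,10L))$. Let $\zeta$ be the first such time at which the conclusion of Lemma 2.2 fails at level $n+1$. On $\mathsf G_{n+1}(z)$ we have $\zeta=\infty$.

*Third moments.* Apply Lemma 2.1 with $g=3$, $B=B_8$, $u=T'$ and $\mathbf x\in B_7^3$, and iterate. The boundary terms are negligible by (4). Every other term describes three walks with $k\le3$ prescribed collisions, separated by free intervals of lengths $u_0,\dots,u_k$ with sum $T'$.

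Fix these lengths, the colliding pairs and the successive types. Some interval has length $u_*\ge T'/4$, and its transition kernel is at most $Ch(T'/4)^3$. Each earlier interval ends in a collision, so summing over its endpoints gives at most $h(u_r)$. Each later interval starts in a collision, so summing over its starting points gives at most $h(u_r)$. The total weight of any given final positions is therefore at most

$$
Ch(T'/4)^3\prod_{r\ne*}h(u_r).
$$

By (4), up to a negligible error each walk ends in a fixed ball of radius $\varrho_{n+1}$. The part of this ball in $B_8$ carries mass at most $\mathcal M$. Integrating over the lengths and using (6), we obtain, for $t\ge t_0-5L$,

$$
E_{\mathbb Q}\Big[\prod_{\alpha\le3}X^{j_\alpha}_t(x_\alpha);\,t<\zeta\Big]\le\Xi\,T'^{\,3/100}. \tag{11}
$$

*A bound on single sites.* Put $\mathcal K=H^{1/2}T'^{\,d/2-1/12}$. Let $\zeta'$ be the minimum of $\zeta$ and the first time from $t_0-5L$ on at which $X^j(y)\ge\mathcal K$ for some $j$ and some $y\in B_6$. The drift of $X^j(y)^3$ is bounded by a combination of the monomials in (11), with total coefficient at most $\Xi$. Optional stopping and a sum over $j$ and $y$ give

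$$
\mathbb Q(\zeta'<\zeta)\le\Xi\,HT'^{\,d+1+3/100}\mathcal K^{-3}\le\Xi\,H^{-1/2}T'^{\,-1/5}. \tag{12}
$$

The last step uses $d\ge3$.

*Concentration.* Let $t_1-T$ be an integer within $4L$ of $t_0$, and let $w\in B_{9/2}$. Consider (7) with $\phi_u=p^j_{t_1-u}(\cdot-w)$ and $\chi=1_{B_5}$, for $t_1-T'\le u\le t_1-T+1$. Before $\zeta$ its total drift is negligible. Let $A$ be its quadratic variation, stopped at $\zeta'$, and let $A_\infty$ be the final value of $A$.

For $i\in C_j$, the operator $\mathbf W$ vanishes on the pair of types $(j,i)$. Lemma 2.1 therefore gives, for $y\in B_5$, $u\le T'$ and $r<\zeta'$, up to negligible errors,

$$
E_{\mathbb Q}\big[X^j_{r+u}(y)X^i_{r+u}(y);\,r+u<\zeta'\,\big|\,\mathcal F_r\big]\le p^j_u(1_{B_8}X^j_r)(y)\,\big(\mathcal K\wedge h(u)\mathcal M\big).
$$

Moreover $\phi_{r+u}\le h(T-1)$, and up to a negligible error

$$
\sum_y\phi_{r+u}(y)\,p^j_u(1_{B_8}X^j_r)(y)=p^j_{t_1-r}(1_{B_8}X^j_r)(w)\le h(T-1)\mathcal M .
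$$

By (6), $\int_0^\infty(\mathcal K\wedge h(u)\mathcal M)\,du\le\Xi\,\mathcal K^{1/3}\mathcal M^{2/3}$ and $h(T-1)\mathcal M\le \Xi\, T'^{\,1/100}$. Hence, for every $r$,

$$
E_{\mathbb Q}[A_\infty-A_r\mid\mathcal F_r]\le\Xi\,T'^{\,1/50}(\mathcal K/\mathcal M)^{1/3}\le F:=\Xi\,(HT)^{-1/200}.
$$

Iterating this bound, as in Khasminskii's lemma, gives $E_{\mathbb Q}A_\infty^k\le k!F^k$. So $E_{\mathbb Q}e^{A_\infty/(2F)}\le2$.

Put $\beta=2^{-n-2}/N$, and apply the exponential martingale inequality on $\{A_\infty\le\beta\sqrt F\}$. The stopped martingale part of (7) exceeds $\beta$ in absolute value with probability at most

$$
4e^{-\beta/(2\sqrt F)}\le4\exp\big(-\tfrac12(HT)^{1/1000}\big),
$$

by (10). The sum of these probabilities over $j,t_1,w$ is negligible.

Suppose that no such deviation occurs, that $\zeta'=\infty$, and that the starting points $(t_1-T',w)$ are $(n+1)$-regular. Then all these functionals stay within $2^{-n-1}/N+\beta$ of $1$, up to a negligible error. Given $(t,x)\in B(z,4L)$, take $t_1=\lfloor t\rfloor+T$ and average the functionals at time $t$ over $w$, with weights $p^j_{t-\lfloor t\rfloor}(w-x)$. This shows that $(t,x)$ is $n$-regular. With (10) and (12), this proves (a).

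For (b), take $\mathbb Q=P$. For large $n$ the starting times are negative, because $t_1\le t_*+T$. Also, by (9), with probability tending to one we have $X\le T'^{\,1/400}$ on $B_9$ up to time $t_*$, and this implies $\zeta=\infty$. These were the only two consequences of $\mathsf G_{n+1}(z)$ that we used. ∎

### 2.3 Local estimates

Fix a cell $z_0$ and put $\mathsf G=\mathsf G_0(z_0)$. The cells considered below lie within $5L_0$ of $z_0$. Let $\zeta$ be the infimum of the times of the points of $B(z_0,10L_0)$ that are not $0$-regular. Put $\hat X_s=X_s1\{s<\zeta\}$, and let $\hat X^j(z)$ be the supremum of $\hat X^j$ over the cell $z$. By Lemma 2.2, $\hat X\le\mathcal M_0\le N^C$ on $B(z_0,9L_0)$.

For $z=(t,x)$ define the *tubes*

$$
\Gamma^j_k(z)=\big\{(t-r,y):\ 0\le r\le k\tau,\ \|y-x-rv_j\|\le k\tau^{7/12}\big\},\qquad k=1,2,3 .
$$

As a region, $\Gamma^j_k(z)$ includes only the type $j$.

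**Lemma 2.4.** $\bar E_{\Gamma^j_1(z)}[\hat X^j(z)]\le\ell$.

*Proof.* Use (7) with $\phi_u=p^j_{t+1-u}(\cdot-x)$ and with $\chi$ the indicator of the tube, starting at time $t+1-\tau$. Before $\zeta$ the initial value is at most $1+1/N$, and the last two terms of (7) are negligible by (4). So before $\zeta$ the functional $m$ is dominated by a nonnegative local martingale started at $2$.

In the cell $z$ we have $X^j_u(x)\le e^2m_u$. Thus $\mathbb Q(\hat X^j(z)>\beta)\le2e^2/\beta$ for every $\mathbb Q\in\mathcal P(\Gamma^j_1(z))$. Integration over $\beta\le N^C$ gives the bound $C\log N\le\ell$. ∎

**Definition 2.5.** The cell $z=(t,x)$ is an *$i$-hole* if $X^i_t(x)<1-4/\ell$, or if $X^i<1/20$ somewhere in the cell. It is *$j$-free* if it is an $i$-hole for every $i\in C_j$.

Liquid types have no holes with $t<3\tau$.

The next lemma says that a sparse type is absent where it is catalyzed.

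**Lemma 2.6.** *Let $j$ be sparse, $z=(t,x)$ with $t\ge2$, and $N^{-300}\le\eta\le1$. Let $W=\{y:|y-x|_{\mathcal S}\le\ell\}$, and let $\mathsf A$ be the event that no cell of $\{t-1\}\times W$ is $j$-free. Then*

$$
\bar P_{\Gamma^j_2(z)}\big(\mathsf A,\ \hat X^j(z)>\eta\big)\le\ell^C\gamma_j^{-1/2}.
$$

*If $a_j(\pm e_1)=\mu$, one may replace $W$ by $W\cap\{y_1=x_1\}$, at the cost of an additional term $\ell^C\sqrt{\mu/\eta}$.*

*Proof.* Write $\gamma=\gamma_j$. We may assume $\gamma\ge\ell^3$, since otherwise the bound is trivial. Fix $\mathbb Q\in\mathcal P(\Gamma^j_2(z))$. Put

$$
\psi(y)=e^{-|y-x|_{\mathcal S}}1_W(y),\qquad m=\sum_y\psi(y)X^j(y),\qquad\Sigma=\sum_{y\in W}X^j(y).
$$

The drift of $m$ is at most $6m+\beta_u$, where

$$
\beta_u=\sum_{y\in W,\ y'\notin W}\psi(y)a_j(y'-y)X^j_u(y').
$$

Let $\bar\beta=e^{-\ell}$ in the first case and $\bar\beta=e^{-\ell}+\mu$ in the second. Put $\epsilon=\sqrt{\eta\bar\beta}\ge e^{-\ell}$.

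Start at time $t-1$. Let $\zeta'$ be the minimum of $\zeta$ and the first time at which $\Sigma\ge\gamma^{1/2}$ or $\int\beta\ge\epsilon/2$. Since $|W|\le\ell^C$, Lemma 2.4 gives

$$
\mathbb Q\big(\zeta'<\zeta\wedge(t+1)\big)\le\ell^C(\gamma^{-1/2}+\bar\beta/\epsilon).
$$

Up to $\zeta'$, the process $Y=m+\epsilon-\int\beta$ lies in $[m+\epsilon/2,m+\epsilon]$ and has drift at most $6Y$. Therefore

$$
e^{-6u}Y_u\qquad\text{and}\qquad \sqrt{Y_u}\,\exp\Big(-3u+\frac18\int_{t-1}^u\frac{d\langle Y\rangle}{Y^2}\Big)
$$

are supermartingales when stopped at $\zeta'$.

On $\mathsf A$, during $[t-1,t\wedge\zeta')$ and while $Y\ge2\epsilon$, the Cauchy–Schwarz inequality gives

$$
d\langle Y\rangle/du\ge c\gamma\sum_y\psi(y)^2X^j(y)\ge c\gamma m^2/\Sigma\ge c\gamma^{1/2}Y^2 .
$$

By the second supermartingale, the probability that $\mathsf A$ holds, $\zeta'>t$, and $Y>2\epsilon$ throughout $[t-1,t]$ is at most $C\gamma^{1/4}\epsilon^{-1/2}e^{-c\sqrt\gamma}\le\gamma^{-1/2}$. By the first, once $Y\le2\epsilon$ it reaches $\eta$ before $(t+1)\wedge\zeta'$ with probability at most $C\epsilon/\eta$. Finally, $X^j(x)\le Y$ and $\epsilon/\eta=\bar\beta/\epsilon=\sqrt{\bar\beta/\eta}$. ∎

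We now show that a liquid type is present where its catalysts are absent. Put

$$
Q^i(z)=\Gamma^i_3(z)\cup\bigcup_{l\in C_i,\ z'\in\Gamma^i_1(z)}\Gamma^l_3(z').
$$

This region includes only the types in $\{i\}\cup C_i$.

**Lemma 2.7.** *Let $i$ be liquid, $z=(t,x)$, $\eta=\gamma_i^{-2}$, and let $1\le\sigma\le\tau$ be an integer. For an event $\mathsf A\subset\mathsf G$, put*

$$
\kappa(z')=\max_{l\in C_i}\bar P_{\Gamma^l_3(z')}\big(\mathsf A,\ \hat X^l(z')>\eta\big),\qquad
\kappa_*=\sum_{r=0}^\sigma\ \sum_{y:\,(t-r,y)\in\Gamma^i_1(z)}p^i_r(y-x)\,\kappa(t-r,y).
$$

*Then*

$$
\bar P_{Q^i(z)}(\mathsf A,\ z\text{ is an }i\text{-hole})\le\ell^C\Big[\kappa_*+\Big(\frac\sigma{\gamma_i}+\gamma_i\int_\sigma^\tau h(u)\,du\Big)^{1/2}\Big]. \tag{13}
$$

*Proof.* Fix $\mathbb Q\in\mathcal P(Q^i(z))$. Use (7) on $[t-\tau,t)$ with $\phi_u=p^i_{t-u}(\cdot-x)$. Let $\chi$ be the indicator of $\Gamma^i_1(z)$, with one modification. In each cell $(t-r,y)$ with $1\le r\le\sigma$, set $\chi=0$ from the first moment at which some $X^l(y)$, $l\in C_i$, exceeds $\eta$. A switch at the initial time is counted as a jump.

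On $\mathsf G$ the terms caused by the boundary of the tube are negligible. All other negative contributions to the last two terms of (7) come from modified cells. In the cell $(t-r,y)$ we have $\phi_u(y)\le e^2p^i_r(y-x)$. Thus, on $\mathsf G$,

$$
X^i_t(x)\ge1-2/N+\tilde M-Z,
$$

where $\tilde M$ is the stochastic integral in (7) and

$$
Z=C\sum_{r=1}^\sigma\sum_yp^i_r(y-x)\sum_{l\in C_i}1\{\hat X^l(t-r,y)>\eta\}\sum_{|y'-y|_{\mathcal S}\le1}\hat X^i(t-r,y').
$$

The sum over $y$ is restricted to the tube.

Regions of different types are disjoint. Lemmas 1.9 and 2.4 therefore give $E_{\mathbb Q}[Z;\mathsf A]\le\ell^C\kappa_*$. They also give $E_{\mathbb Q}[\hat X^i(z')\hat X^l(z')]\le\ell^2$ in the tube. We use the latter bound before time $t-\sigma$. After that time, the catalysts are at most $\eta$ wherever $\chi=1$. Since $\sum_y\phi_u(y)^2\le h(t-u)$, we get

$$
E_{\mathbb Q}[\langle\tilde M\rangle;\mathsf G]\le\ell^C\Big(\gamma_i\eta\sigma+\gamma_i\int_\sigma^\tau h\Big)=:\beta^2 .
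$$

Splitting according to whether $\langle\tilde M\rangle\le\beta$ gives $\mathbb Q(|\tilde M|>1/\ell,\ \mathsf G)\le(1+\ell^2)\beta$. Together with Markov's inequality for $Z$, this bounds $\mathbb Q(\mathsf A,\ X^i_t(x)<1-4/\ell)$ as required.

It remains to exclude a fall from above $1/2$ to $1/20$ within the cell $z$. The probability that $\mathsf A$ holds and a catalyst exceeds $\eta$ in this cell is at most $\ell\kappa(z)\le\ell\kappa_*$. Until a catalyst exceeds $\eta$ or the fall occurs, $\log X^i(x)$ has drift at least $-2-C\ell/\gamma_i$ and quadratic variation at most $C\ell/\gamma_i$. As $\log10>2$, such a fall has probability at most $C\ell/\gamma_i$. ∎

## 3 PROOF OF BISTABILITY

### 3.1 A stability theorem

**Theorem 3.1.** *Let $\iota\in\{1,2\}$. Let $\mathcal D\subset\{t\ge0\}$ and $\mathcal E$ be random sets of cells, called defects and faults. Assume the following.*

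*(i) $\bar P_{B(z_0,10L_0)}(\mathsf G_0(z_0),\ z\in\mathcal E)$ is negligible, uniformly in $z_0$ and $z\in B(z_0,2L_0)$.*

*(ii) If $z=(t,x)\in\mathcal D$ has no fault within distance $\lambda$, then for each sign there is $z'=(t',x')\in\mathcal D$ with $\|z'-z\|\le\lambda$, $t'\le t-1$ and $\pm(x'_\iota-x_\iota)\ge1$.*

*Then for every cell $z_0$,*

$$
P\big(\mathsf G_0(z_0),\ \mathcal D\cap B(z_0,L_0)=\emptyset\big)\ge1-1/N .
$$

*Proof.* Let $\mathcal D_0=\mathcal D$, and let $\mathcal E_0$ be the set of cells within $L_0$ of a fault. With $\Delta_n=20L_n/\alpha_n$, define

$$
\begin{aligned}
\mathcal D_{n+1}&=\{z\in\mathcal D_n:\ \operatorname{dist}(z,\mathcal E_n)>\Delta_n\},\\
\mathcal E_{n+1}&=\{z:\ \operatorname{diam}\big(\mathcal E_n\cap B(z,2L_{n+1})\big)>30L_n\}.
\end{aligned}
$$

*Avoiding faults.* We claim that every $z\in\mathcal D_n\setminus\mathcal E_n$ has, for each sign, a *step* to some $z'\in\mathcal D_n$ with

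$$
\|z'-z\|\le L_n,\qquad t-t'\ge\alpha_nL_n,\qquad\pm(x'_\iota-x_\iota)\ge\alpha_nL_n. \tag{14}
$$

For $n=0$, apply (ii) $L_0/\lambda$ times. Assume the claim for $n$, and drop the index $n$ from $L,\alpha,b,\Delta$. Let $z\in\mathcal D_{n+1}\setminus\mathcal E_{n+1}$. The set $\mathcal I=\mathcal E_n\cap B(z,2bL)$ has diameter at most $30L$. By symmetry it suffices to treat the sign $+$.

Take $b/2$ steps of sign $+$ from $z$, but stop at the first point $w$, if any, that is within $\Delta$ of $\mathcal I$. Put $m=71\alpha^{-2}$. From $w$, either $m$ steps of sign $+$ or $m$ steps of sign $-$ can be taken without meeting $\mathcal I$. Indeed, $\operatorname{dist}(w,\mathcal I)>\Delta-L$. If both paths met $\mathcal I$, the two meeting points would differ in coordinate $\iota$ by at least $2\alpha(\Delta-L)>30L$.

Take these $m$ steps. Since $m\alpha L>2\Delta+30L$, we are now more than $\Delta$ earlier in time than every point of $\mathcal I$. Resume steps of sign $+$ until at least $b/2$ steps have been taken in all.

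In either case the path has at most $b$ steps. It stays in $B(z,bL)$ and ends in $\mathcal D_{n+1}$. Time has decreased by at least $\alpha bL/2$, and coordinate $\iota$ has increased by at least

$$
\alpha bL/2-2mL\ge\alpha bL/4=\alpha_{n+1}L_{n+1}.
$$

This proves (14) at level $n+1$.

Since $\alpha_nL_n\to\infty$ and $\mathcal D\subset\{t\ge0\}$, no cell belongs to $\mathcal D_n\setminus\mathcal E_n$ for all $n$. Hence every defect is within $\Delta_n$ of $\mathcal E_n$ for some $n$.

*Faults are sparse.* Put

$$
\mathsf B_n(z)=\mathsf G_n(z)\cap\{\mathcal E_n\cap B(z,L_n)\ne\emptyset\},\qquad\pi_n=\sup_z\bar P_{B(z,10L_n)}(\mathsf B_n(z)).
$$

By (i), $\pi_0$ is negligible. Cover $B(z,3L_{n+1})$ by at most $(Cb_n)^{d+1}$ balls of radius $L_n$ centred in it. On $\mathsf B_{n+1}(z)\cap\mathsf R_n(z)$, the event $\mathsf B_n$ occurs at two centres that are more than $28L_n$ apart. Their regions are disjoint. Lemma 1.9 and Proposition 2.3(a) give

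$$
\pi_{n+1}\le(Cb_n)^{2d+2}\pi_n^2+(HT_n)^{-1/6}.
$$

By (10) and induction, $\pi_n\le b_n^{-2d-4}$ for all $n$.

Since $\mathsf R_{n+1}\subset\mathsf G_{n+1}$, the two parts of Proposition 2.3 show that all the events $\mathsf R_n(z_0)$ hold, except with probability at most $\sum_n(HT_n)^{-1/6}$. Suppose that they hold and that $B(z_0,L_0)$ contains a defect. Then for some $n$ the set $\mathcal E_n$ meets $B(z_0,L_{n+1})$, so $\mathsf B_n$ occurs at one of the centres of the covering. The total exceptional probability is at most

$$
\sum_{n\ge0}\big((HT_n)^{-1/6}+(Cb_n)^{d+1}\pi_n\big)\le1/N .\qquad∎
$$

### 3.2 A common symmetric kernel

In this subsection we prove (3) in the setting of Theorem 1.4. Erosion comes from the following effect. Near a hyperplane on which it is killed, a type with a very large branching rate has low density. It then has little influence on a reactant with a much smaller rate, even on the side where it is not killed.

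*The parameters.* Put

$$
D=(20001-d)\vee0,\qquad D'=A_0,\qquad d^*=d+D,\qquad q=\lfloor(d^*-1)/4\rfloor\ge5000,\qquad\omega=400 .
$$

For a large integer $u$, put

$$
U=u^{300q},\qquad N=U^{100q^2},\qquad\mu=U^{-q},\qquad J=U^{100q},\qquad K=4J+6 .
$$

Note that $\ell\le C\log^2u$. Let $a(\pm e_1)=\mu$, and let $a=1/(2d^*)$ on the rest of $\mathcal S$. This is a nearest neighbour kernel if $d>20000$.

Let $(\sigma_1,\dots,\sigma_K)$ consist of $J$ copies of $(u,\ u^{100q},\ u^{400},\ u)$, followed by

$$
(u,\ U,\ U^{100q},\ U^{400},\ U,\ u^{1200}).
$$

One checks that $\sigma_k^4\le\sigma_{k+1}^q$ for all $k$, cyclically. The network is

$$
V_k=\{(k,r,s):1\le r,s\le\ell\},\qquad C_{(k,r,s)}=\{(k+1,s,s'):1\le s'\le\ell\},
$$

with $\gamma_j=\sigma_k^q$ for $j\in V_k$. It is strongly connected, and Hypotheses 1.1 and 1.7 hold. For each $j$, the sets $\{i\}\cup C_i$, $i\in C_j$, are pairwise disjoint.

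By (5),

$$
h(t)\le C(1+t)^{-(d-1)/2}(1+\mu t)^{-1/2}\big(N^{-1}+(1+t)^{-1/2}\big)^D .
$$

Splitting the integral at $t=N^2$ gives

$$
\int_\sigma^\infty h(t)\,dt\le C\sigma^{1-2q}\qquad(1\le\sigma\le N). \tag{15}
$$

*The local rule.* Put $\iota=2$ if the odd layers are liquid, and $\iota=1$ if the even layers are liquid. For a liquid layer $k$ we define a shift $\delta_k$ and a tolerance $w_k$.

- The layer is *squeezing* if $\sigma_{k+1}=\sigma_k^{100q}$. In that case $\delta_k=\sigma_k^q$, and otherwise $\delta_k=0$.
- The layer is *flat* if $\iota=1$ and $\sigma_k\le u^{100q}$. In that case $w_k=0$, and otherwise $w_k=11\sigma_k$.

The squeezing layers are $1,5,\dots,4J-3$ if $\iota=2$, and $4J+2$ if $\iota=1$. They are not flat, and they satisfy $a(e_\iota)\ge\sigma_k^{-q}$. Flat layers satisfy $\mu\le\sigma_k^{-3q}$. For both parities,

$$
\sum_{k\text{ liquid}}(\delta_k-w_k)\ge1. \tag{16}
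$$

Indeed, the sum is at least $J(u^q-22u^{400})-33U^{100q}$ if $\iota=2$, and it equals $U^q-11U-11U^{400}$ if $\iota=1$.

For $z=(t,x)$, let $\mathcal N_k^\pm(z)$ be the set of cells $z'=(t',x')$ with

$$
t'<t,\qquad\|z'-z\|\le U^{101q},\qquad|x'_\iota-x_\iota\mp\delta_k|\le w_k .
$$

**Lemma 3.2.** *Let $i\in V_k$ be liquid, and fix a sign. Let $\mathsf A$ be the event that $\mathsf G$ holds and no cell of $\mathcal N^\pm_k(z)$ is $l$-free for any $l\in V_{k+1}$. Then*

$$
\bar P_{Q^i(z)}(\mathsf A,\ z\text{ is an }i\text{-hole})\le u^{-1/2}.
$$

*Proof.* We may assume that $t\ge3\tau$ and that the sign is $+$. Apply Lemma 2.7 with $\sigma=\sigma_k\ge u$, so that $\eta=\sigma^{-2q}$. By (15), the square root in (13) is at most $C\sigma^{(1-q)/2}$.

Call a cell $z'=(t',y)$ with $t-\sigma\le t'\le t$ *typical* if $|y-x|_{\mathcal S}\le10\sigma$ and, when $k$ is flat, also $y_1=x_1$. The other cells contribute at most

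$$
(\sigma+1)\big(e^{-\sigma}+2\mu\sigma1_{\{k\text{ flat}\}}\big)\le\sigma^{-1}
$$

to $\kappa_*$. So it suffices to prove $\kappa(z')\le\ell^C\sigma^{-2}$ for typical $z'$.

If $k$ is not squeezing, this follows from Lemma 2.6, in its second form if $k$ is flat. Indeed, $\gamma_l^{-1/2}\le\sigma^{-2}$ for $l\in C_i$, and $\sqrt{\mu/\eta}\le\sigma^{-q/2}$ in the flat case.

Let $k$ be squeezing. Fix $l\in C_i$ and $\mathbb Q\in\mathcal P(\Gamma^l_3(z'))$. Put $R=\sigma^{10q}$ and

$$
\begin{aligned}
O&=\{y':\ y'_\iota<x_\iota+\delta_k,\ |y'-y|_{\mathcal S}\le10R\},\\
\Pi&=\{y':\ y'_\iota=x_\iota+\delta_k,\ |y'-y|_{\mathcal S}\le10R+1\}.
\end{aligned}
$$

Let $\zeta'$ be the minimum of $\zeta$ and the first time in $[t'+1-R,t'+1)$ at which $X^l$ exceeds $R^{-1/2}$ on $\Pi$. Apply Lemma 2.6 to each cell over $\Pi$ in this time interval. The regions involved lie in $\Gamma_3^l(z')$. Since $\gamma_l=\sigma^{100q^2}$ and $d^*+1\le5q-1$,

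$$
\mathbb Q(\mathsf A,\ \zeta'<\infty)\le\ell^CR^{d^*+1}\sigma^{-50q^2}\le\ell^C\sigma^{-10q}.
$$

Let $\phi_r(y')$ be the probability that the walk from $y$ is at $y'$ at time $t'+1-r$ without having left $O$. Put $m_r=\sum_{y'}\phi_r(y')X^l_r(y')$. The drift of $m$ is

$$
\sum_{y'\in O,\ y''\notin O}\phi_r(y')a(y''-y')X^l_r(y'').
$$

The weights in this sum are the joint density of the exit time and exit place of the walk. An exit outside $\Pi$ has probability at most $e^{-R}$. So the total drift from time $t'+1-R$ up to $\zeta'$ is at most $2R^{-1/2}$.

By the reflection principle, the walk stays in $O$ for time $R$ with probability at most

$$
C\delta_k\big(a(e_\iota)R\big)^{-1/2}\le C\sigma^{-7q/2}.
$$

By Lemma 2.4, the initial value of $m$, on the event that $\zeta$ has not yet occurred, has expectation at most $C\ell\sigma^{-7q/2}$. In the cell $z'$ we have $X^l(y)\le e^2m$. The maximal inequality now gives

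$$
\kappa(z')\le\ell^C\big(\sigma^{-10q}+\sigma^{-7q/2}/\eta\big)\le\sigma^{-2}.\qquad∎
$$

*Proof of (3).* Let $\mathcal D$ be the set of cells that are $j$-free for some sparse $j$. Call $z$ a fault if, for some sparse $j\in V_{k-1}$ and some sign, $z$ is $j$-free but no cell of $\mathcal N^\pm_k(z)$ is $l$-free for any $l\in V_{k+1}$.

For fixed $j$ and sign, on $\mathsf G$ this implies the event of Lemma 3.2 for each of the $\ell$ catalysts $i$ of $j$. The regions $Q^i(z)$ are disjoint, because they involve disjoint sets of types. By Lemma 1.9, the upper probability in Theorem 3.1(i) is at most $2|V|u^{-\ell/2}$, which is negligible.

For condition (ii), start from a defect and pass $K/2$ times to a free cell in $\mathcal N^\pm_k$, always with the same sign. Each liquid layer is used once. The total distance is at most $KU^{101q}\le\lambda$, and (16) gives the required displacement.

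Theorem 3.1 with $z_0=(t,x)$ now shows that $\mathsf G$ holds and there is no defect near $z_0$, except with probability $1/N$. Lemma 3.2 bounds the first probability in (3) by $u^{-1/2}+1/N$. Lemma 2.6 with $\eta=1/N$ bounds the second by $\ell^Cu^{-q/2}+1/N$. ∎

### 3.3 Prescribed networks with weak biases

In this subsection we prove (3) in the setting of Theorem 1.5. Here the biases provide both the erosion and the disjoint regions.

Put $N=\lfloor\gamma^{1/100}\rfloor$, $D=A_0$, $D'=12$ and $\omega=400K$. Then $\tau=N^{12}$, and the tubes $\Gamma_1$ have radius $N^7$. Let $a(\pm e_1)=a(\pm e_2)=1/4$, and let $a=N^{-10}$ on the rest of $\mathcal S$.

Fix numbers $c_k$ with $0<|c_k|\le\varepsilon/2$ and $c_k\ne c_{k+2}$, such that both signs occur among the even $k$ and among the odd $k$. Put $f_k=e_1$ for odd $k$ and $f_k=e_2$ for even $k$. For $j\in V_k$, let

$$
a_j(\pm f_k)=\tfrac14\pm\tfrac12c_k,\qquad a_j=a\ \text{ elsewhere}.
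$$

The drift in layer $k$ is $v_k=c_kf_k$, and Hypothesis 1.7 holds. The conditions are symmetric in the two parities, so we may assume that the odd layers are liquid.

Let $j\in V_k$ be sparse and $r\le2N^{10}$. Let $\Lambda_r$ and $\tilde\Lambda_r$ be the sets of sites within word distance $\ell$ and $2\ell$, respectively, of

$$
\{y\in\mathbb Z^2\times\{0\}:\ \|y-rv_k\|\le N^6\}.
$$

Then $|\tilde\Lambda_r|\le N^{13}$, and $\tilde\Lambda_r$ lies within $N^7$ of $rv_k$. The number of jumps of $\xi^j$ out of the first two coordinate directions by time $r+1$ is Poisson with bounded mean. Together with (4), this shows that $P(\xi^j_{r+1}\notin\Lambda_r)$ is negligible.

The *windows* of $z=(t,x)$ are the $2N$ sets of cells

$$
\{t-r-1\}\times(x+\tilde\Lambda_r),\qquad r=r_0+mN^8,\quad r_0\in\{0,N^{10}\},\quad1\le m\le N .
$$

Call $z$ a *$j$-defect* if each of its windows contains a $j$-free cell.

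**Lemma 3.3.** *(a) For sparse $j$ and $t\ge\tau$,*

$$
\bar P_{\Gamma^j_3(z)}\big(z\text{ is not a }j\text{-defect},\ \hat X^j(z)>\gamma^{-2}\big)\le N^{-35}.
$$

*(b) For liquid $i$, let $\mathsf A$ be the event that $\mathsf G$ holds and $\Gamma^i_1(z)$ contains no $l$-defect with $l\in C_i$. Then $\bar P_{Q^i(z)}(\mathsf A,\ z\text{ is an }i\text{-hole})\le N^{-22}$.*

*Proof.* (a) Suppose that the window with delay $r$ contains no $j$-free cell. Apply Lemma 2.6 with $\eta=N^{-300}$ to the cells of $\{t-r\}\times(x+\Lambda_r)$. We have $\hat X^j\le N^{-300}$ in all of them, except on an event of upper probability $\ell^CN^{13-50}$.

Outside this event, and unless $\zeta$ has occurred, the functional in the proof of Lemma 2.4 is at most $2N^{-300}$ at time $t-r$. From such a value it reaches $e^{-2}\gamma^{-2}$ before $\zeta$ with probability at most $CN^{-100}$. Now sum over the $2N$ windows.

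(b) We may assume $t\ge3\tau$. Apply Lemma 2.7 with $\sigma=\tau$. By (a), $\kappa_*\le2N^{-23}$, and the other term in (13) is at most $N^{-44}$. ∎

*Proof of (3).* Let $\iota=2$, and let $\mathcal D$ be the set of cells that are $j$-defects for some sparse $j$. Call $z$ a fault if it is a $j$-defect for some sparse $j\in V_k$ and, for one of the two values of $r_0$, no type of $V_{k+2}$ has a defect in

$$
\{z'=(t',x'):\ t'<t,\ \|z'-z\|\le2\tau,\ |x'_2-x_2-c_kr_0|\le N^9\}. \tag{17}
$$

Fix $j$, $r_0$ and one catalyst $i\in C_j$. At such a fault, each of the $N$ windows belonging to $r_0$ contains an $i$-hole $z'$. Since $v_{k+1}$ is parallel to $e_1$, the tube $\Gamma^i_1(z')$ lies in (17), and so it contains no defect of a catalyst of $i$.

Let $Q_r$ be the union of the regions $Q^i(z')$ over the window with delay $r$. By Lemma 3.3(b), the event that $\mathsf G$ holds and this window contains such a hole has upper probability $\bar P_{Q_r}$ at most $N^{13-22}$.

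The points $v_k,v_{k+1},v_{k+2}$ are not collinear. Hence there is a linear function $\varphi$ of $(t,x_1,x_2)$, independent of $N$, with

$$
\varphi(-1,v_k)=1,\qquad\varphi(-1,v_{k+1})=\varphi(-1,v_{k+2})=0 .
$$

On $Q_r$ we have $|\varphi(\cdot-z)-r|\le CN^7$. The delays are $N^8$ apart, so the regions $Q_r$ are disjoint. By Lemma 1.9, the upper probability in Theorem 3.1(i) is at most $2|V|N^{-9N}$.

For condition (ii), pass $K/2$ times to a defect in (17). Choose $r_0=N^{10}$ when $c_k$ has the desired sign, and $r_0=0$ otherwise. The total distance is at most $K\tau\le\lambda$. The second coordinate moves in the desired direction by at least $\min_k|c_k|N^{10}-KN^9\ge1$.

Theorem 3.1 and Lemma 3.3 now bound both probabilities in (3) by $2/N$. ∎

### 3.4 Construction of the equilibria

*Proof of Theorems 1.4 and 1.5.* We deduce the three parts of Definition 1.3 from (3).

*Part (b).* Since $EX^i_t(x)=1$, we have $E|X^i_t(x)-1|=2E(1-X^i_t(x))^+$. For large $N$, (3) therefore implies (2) at all integer times $t\ge3\tau$, after the scaling by $\theta$ is undone. Varying $s_0$ only shifts time, so (2) holds at all real times from the end of the preparation on. Fix such an $N$. From now on, constants may depend on it.

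The law at the end of the preparation has mean $\theta$. It is shift ergodic, because super-random walk is a strong solution [18] and hence a factor of independent Brownian motions. Any solution with this initial law can be made part of a prepared system, by sampling the preparation conditionally on its final state. This proves (b).

*Part (a).* Use the exact form of (8) with $g=K$. The semigroup $\mathbf P_r$ gives mass at most $h(r)$ to each set $\{x_\alpha=x_\beta\}$, and $\int h<\infty$. Lemma 2.1(b) therefore gives

$$
\sup_{j,t,x}EX^j_t(x)^K<\infty .
$$

Consequently

$$
E|X^j_t(x)-X^j_s(x)|^4\le C|t-s|^2\quad(|t-s|\le1),\qquad E\,|p^j_rX^j_t(x)-1|^2\le C\int_r^\infty h . \tag{18}
$$

Average the law of the process over time shifts in $[0,R]$ and space shifts in $[-R,R]^d$, and let $R\to\infty$. By (18) these laws are tight, for locally uniform convergence of each coordinate. A limit point is invariant under space-time shifts. The moment bounds allow us to pass to the limit in the martingale problem and in (2). They also give the summability required of a solution.

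The second bound in (18) holds in the limit as well. By the spectral theorem and irreducibility, $p^j_rX^j_0(x)$ converges in $L^2$ to the spatial average of $X^j_0$ as $r\to\infty$. So this average is a.s. $1$. This proves (a), with finite moments of order $K$.

*Part (c).* Take any equilibrium with intensity $1$ and finite moments of order $K$, and let $\Psi$ be its moment function of order $g\le K$. The argument for (9), with $p=K$, justifies the identity

$$
\Psi=\mathbf P_t\Psi+\int_0^t\mathbf P_r\mathbf W\Psi\,dr .
$$

We have $p^j_tX^j_0(x)\to1$ in $L^2$. By Jensen's inequality the $K$th powers are uniformly integrable, so the convergence also holds in $L^K$. Hence $\mathbf P_t\Psi\to1$, and

$$
\Psi=1+\int_0^\infty\mathbf P_r\mathbf W\Psi\,dr .
$$

By Lemma 2.1(b), this equation determines $\Psi$.

Finally, decompose the two stationary solutions into ergodic components. Events that are invariant under time shifts are, up to null sets, measurable with respect to the remote past. So almost every component still solves the martingale problem. It also has the same spatial averages and finite moments of order $K$.

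Return to the original scaling, and fix a type $j$. For the parity in which $j$ is liquid, some such component has $E|X^j(0)-\theta_j|\le\varepsilon$. For the other parity, some such component has $E[X^j(0)\wedge1]\le\varepsilon$. Since $2\varepsilon<1\wedge\theta_j$, these two ergodic equilibria are distinct. ∎
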